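\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\P{{\bf P}}
\def\CC{{\bf C}}
\def\C{{\cal C}}
\def\K{{\cal K}}
\def\O{{\cal O}}
\def\U{{\cal U}}
\def\W{{\cal W}}

\begin{document}

\begin{center}
{\Large \bf A short proof of Hwang's unobstructedness theorem}\\[1mm]
{\Large \bf for maps onto Fano manifolds of Picard number 1}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Let $X$ be a Fano manifold of Picard number 1 with non-linear or
finite variety of minimal rational tangents. A theorem of J.-M. Hwang
says that every infinitesimal deformation of a surjective morphism
onto $X$ comes from a vector field on $X$. We give a short proof by
studying, on a Galois cover of $X$, the infinitesimal deformations
that vanish on a ramification divisor. In the non-linear case, the
birationality of the tangent map is no longer needed. The finite case,
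which takes up most of the original proof, comes down to the fact that
a non-zero vector field on a compact Riemann surface has at most two
zeros.
\end{abstract}

\medskip
2020MSC: 14J45, 32H02

\section{Introduction}

All varieties are complex, reduced and irreducible, with the customary
exception that a variety of minimal rational tangents may be
reducible. We write $T(X)$ for the tangent bundle of a manifold $X$
and $\P T_x(X)$ for the space of lines in the tangent space $T_x(X)$.
Fano manifolds are assumed to have dimension $n\geq 2$. This
assumption is tacit in [H3], and the two theorems below are false for
$\P_1$.

\medskip
Let ${\rm Hom}^s(Y,X)$ be the scheme of surjective morphisms from a
projective variety $Y$ to a projective manifold $X$. The identity
component ${\rm Aut}_o(X)$ of the automorphism group acts on it by
composition. Hwang and Mok determined its underlying reduced space for
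a large class of Fano targets, in [HM1] and [HM2]. The terminology is
recalled in Section 2.

\medskip
{\bf Theorem 1.1} {\it Suppose that $X$ is a Fano manifold of Picard
number 1 with non-linear or finite variety of minimal rational
tangents. Then ${\rm Aut}_o(X)$ acts simply transitively on every
component of ${\rm Hom}^s(Y,X)_{red}$.}

\medskip
They conjectured that projective space is the only Fano manifold of
Picard number 1 excluded by the hypothesis. Hwang [H3, Theorem 1.3]
then showed that the scheme ${\rm Hom}^s(Y,X)$ in Theorem 1.1 is
reduced, by proving the following. Our purpose is to give a simpler
proof of it.

\medskip
{\bf Theorem 1.2} {\it Suppose that $X$ is a Fano manifold of Picard
number 1 with non-linear or finite variety of minimal rational
tangents. Then every surjective morphism $f:Y\to X$ from a projective
variety satisfies
$$H^0(Y,f^*T(X))=f^*H^0(X,T(X)).$$
Consequently, the deformations of $f$ are unobstructed, and every
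component of ${\rm Hom}^s(Y,X)$ is reduced and is a principal
homogeneous space under the affine algebraic group ${\rm Aut}_o(X)$.}

\medskip
The last assertion follows from the equality. The group
${\rm Aut}_o(X)$ is affine because it acts linearly on a
pluri-anticanonical embedding of $X$. It acts freely on
${\rm Hom}^s(Y,X)$, so every orbit has dimension $h^0(X,T(X))$. By the
equality, this is also the dimension of the Zariski tangent space
$H^0(Y,f^*T(X))$ at every point $[f]$. Hence ${\rm Hom}^s(Y,X)$ is
smooth, and the orbits are open and are therefore its components.

\medskip
In the non-linear case, the proof in [H3] rests on the birationality
of the tangent map [HM2], which in turn rests on the characterization
of projective space in [CMS]. In the finite case, it factors an
auxiliary cover through the universal family of minimal rational
curves, integrates a vector field on a deformation space of curves,
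and analyzes the resulting family of branched covers as in [H2]. We
use none of these steps and no result of [H3]. What we need about Fano
manifolds and rational curves is listed in Proposition 2.1.

Our argument runs as follows. A counterexample gives a Galois cover
$f:Y\to X$ such that each ramification divisor lies in the zero set of
a non-zero section of $f^*T(X)$ (Section 2). The value of such a
section lies in the positive part of $T(X)$ along {\it every} curve in
a component of the family of minimal rational curves through a general
point. Because the special curves are included, linearity of the
variety of minimal rational tangents follows from an elementary
argument (Section 3). In the finite case, each ramification divisor
determines a line field on $Y$ (Section 4). If the Galois group moved
one of these line fields, we would get a non-zero vector field with
three zeros on a compact curve. So they descend to $X$, which is
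impossible (Section 5).

Several ideas are taken from earlier work. From [H3] come the use of
the image of a section in $T(X)$, of the differences of its branches,
and of its constancy in the trivial quotient of $T(X)$ along a
rational curve. The idea of following minimal rational curves across
the branch divisor is from [H1] and [H3], and Proposition 4.1 is a
form of the univalence proved there. A common point of the tangent
spaces is used to prove linearity in [HM2, Proposition 13] and
[A, Section 4], both times through the birationality of the tangent
map. The new points are the use of the special curves in Section 3 and
the argument with logarithmic vector fields in Propositions 4.2, 4.3
and 5.1.

\section{Sections vanishing on a ramification divisor}

From now on, $X$ is a Fano manifold of Picard number 1 and dimension
$n\geq 2$. We fix a {\it minimal component} $\K$, that is, a component
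of the normalized space of rational curves on $X$ whose members
through a general point form a non-empty complete family. Let
$\rho:\U\to\K$ be the universal $\P_1$-bundle and $\mu:\U\to X$ the
evaluation morphism. On a fiber of $\rho$, the morphism $\mu$ is the
normalization $\nu:\P_1\to C\subset X$ of the corresponding member.
The member is {\it free} if
$$\nu^*T(X)\cong A\oplus\O^q\quad\mbox{with $A$ ample}.$$
The subbundle $A$ is then unique. For a point $u$ of this fiber of
$\rho$, let $T^+_u\subset T_{\mu(u)}(X)$ be the fiber of $A$ at $u$.

The following facts are standard. For (a), see [D, Chapters 4 and 5].
Parts (b) and (c) are the deformation theory of free curves
[K, II.1.7, II.2.15--16, II.3.5--11]; the transversality in (b)
follows from generic smoothness, since $\mu$ is smooth along free
members. Part (d) is [Ke, Theorems 3.3 and 3.4].

\medskip
{\bf Proposition 2.1} {\it Let $x\in X$ be a general point and put
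$\U_x:=\mu^{-1}(x)$.

(a) $X$ is simply connected, ${\rm Pic}(X)\cong{\bf Z}$, and
$H^i(X,\O_X)=0$ for $i>0$.

(b) A general member of $\K$ is free, avoids a given closed subset of
codimension $\geq 2$, and is transversal to a given reduced
hypersurface.

(c) All members $C$ through $x$ are free, and $\U_x$ is smooth and
projective of pure dimension $p:=-K_X\cdot C-2$. Their normalizations
$\nu:\P_1\to X$ with $\nu(0)=x$ form a principal
${\rm Aut}(\P_1,0)$-bundle over $\U_x$, whose tangent space at $\nu$
consists of the sections of $\nu^*T(X)$ vanishing at $0$.

(d) Each such $\nu$ has $\nu'(0)\neq 0$, and $\nu\mapsto[\nu'(0)]$
induces a finite morphism $t_x:\U_x\to\P T_x(X)$.}

\medskip
The image $\C_x$ of the {\it tangent map} $t_x$ is the {\it variety of
minimal rational tangents}. It is finite if $p=0$. It is called {\it
non-linear} if $p>0$ and one of its components is not a linear
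subspace.

We view a section of $f^*T(X)$ as a morphism $\sigma:Y\to T(X)$
lifting $f$. An automorphism $g$ of $Y$ over $X$ acts on such sections
by $g^*\sigma:=\sigma\circ g$.

\medskip
{\bf Proposition 2.2} {\it If the equality in Theorem 1.2 fails for
some surjective morphism onto $X$, then there is a finite Galois cover
$f:Y\to X$, with $Y$ normal, whose Galois group $G$ is non-trivial and
acts faithfully on $V:=H^0(Y,f^*T(X))$.}

\medskip
{\it Proof}. Take a section that is not the pull-back of a vector
field, and let $\Sigma\subset T(X)$ be its image. This is a complete
variety, so the surjection $\Sigma\to X$ is finite. Its degree is
$>1$, since otherwise $\Sigma$ would be the graph of a vector field.
Let $Y$ be the normalization of $X$ in the Galois closure of
$\CC(\Sigma)/\CC(X)$. The morphism $Y\to\Sigma\subset T(X)$ is an
element of $V$ with stabilizer ${\rm Gal}(\CC(Y)/\CC(\Sigma))$. The
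conjugates of this subgroup have trivial intersection, so the action
is faithful. $\Box$

\medskip
{\it For the rest of the paper we assume that such a cover $f:Y\to X$
is given.} We have to show that $\C_x$ is neither non-linear nor
finite.

Let $B\subset X$ be the branch locus of $f$. It is a non-empty
hypersurface, by purity and Proposition 2.1 (a). Put $R:=f^{-1}(B)$
and $Y_o:=Y\setminus f^{-1}({\rm Sing}\,B)$. By the local structure of
normal covers branched along a smooth divisor, $Y_o$ is smooth, and at
each point of $R\cap Y_o$ there are {\it adapted coordinates}
$(z,w)=(z_1,\ldots,z_{n-1},w)$, in which
$$R=\{w=0\},\qquad f(z,w)=(z,w^r),\qquad r\geq 2.$$
The stabilizer of this point in $G$ multiplies $w$ by the $r$-th roots
of unity. It is thus the {\it inertia group} of the component $E$ of
$R$ through the point, that is, the subgroup fixing $E$ pointwise.
Choose a generator $g_E$ of it. If $N\subset G$ is the subgroup
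generated by all the $g_E$, then $Y/N\to X$ is unramified over the
simply connected manifold $X\setminus{\rm Sing}\,B$. Hence {\it the
elements $g_E$ generate $G$}.

For a component $E$ of $R$, put
$$V_E:=\{\tau\in V:\ \tau(y)=0\mbox{ for all }y\in E\}.$$
For $g\in G$ and $\sigma\in V$ we have
\begin{equation}\label{basic}
g^*V_E=V_{g^{-1}(E)},\qquad g_E^*\sigma-\sigma\in V_E.
\end{equation}
In particular $V_E\neq 0$, because $G$ acts faithfully on $V$.

Let $\W:=\U\times_XY$, which is proper over $\K$. A {\it lifted curve}
is a connected component of a fiber $\P_1\times_XY$ of $\W\to\K$, with
the reduced structure. It may be reducible. We say that it meets $E$
if its image in $Y$ does.

\medskip
{\bf Proposition 2.3} {\it Let $E$ be a component of $R$ and let
$\W_E\subset\W$ be the union of the lifted curves that meet $E$.

(a) $\W_E$ is Zariski closed in $\W$ and maps onto $\U$.

(b) If $(u,y)\in\W_E$ and the member $\rho(u)$ is free, then
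$\tau(y)\in T^+_u$ for all $\tau\in V_E$.}

\medskip
{\it Proof}. (a) Let $s:\W\to\K'$ be the first morphism in the Stein
factorization of $\W\to\K$. It is proper and its fibers are the lifted
curves, so $\W_E=s^{-1}(s(\U\times_XE))$ is closed. Now fix a member
$C$. Some lifted curve over $C$ maps onto $\P_1$. The others are its
translates by $G$, since $G$ is transitive on the fibers of $f$, so
they all map onto $\P_1$. One of them meets $E$, because $C$ meets the
ample divisor $f(E)$.

(b) Let $\Gamma$ be the lifted curve containing $(u,y)$. Projecting
$\tau$ to the trivial bundle $\nu^*T(X)/A$ gives $q$ regular functions
on $\Gamma$. They are constant, since $\Gamma$ is complete and
connected, and they vanish where $\Gamma$ meets $E$. $\Box$

\section{Proof of Theorem 1.2 in the non-linear case}

Let $t:M\to\P_k$ be a morphism from a manifold. For $m\in M$, let
$\Lambda_m\subset\P_k$ be the linear subspace through $t(m)$ whose
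tangent space there is $dt(T_m(M))$. In the next proposition it is
essential that the hypothesis also holds where $t$ is not an
immersion.

\medskip
{\bf Proposition 3.1} {\it Let $t:M\to\P_k$ be a finite morphism from
a projective manifold of dimension $p>0$. If some point $v$ lies on
$\Lambda_m$ for every $m\in M$, then $t(M)$ is a linear subspace.}

\medskip
{\it Proof}. Let $h:M\setminus t^{-1}(v)\to\P_{k-1}$ be $t$ followed
by the projection from $v$. The hypothesis says that
$${\rm rank}\,dh={\rm rank}\,dt-1
\quad\mbox{at every point of }M\setminus t^{-1}(v).$$
Since $t$ is generically an immersion, the image of $h$ has dimension
$p-1$. By generic smoothness, a general fiber of $h$ is a smooth
curve, possibly disconnected, at all of whose points $dh$ has rank
$p-1$. At these points $dt$ is therefore injective.

This fiber is $t^{-1}(\ell\setminus\{v\})$ for a line $\ell$ through
$v$. It is thus a finite unramified cover of
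$\ell\setminus\{v\}\cong\CC$, and so has a section. The section
extends to a morphism $s:\ell\to M$ with $t\circ s={\rm Id}_\ell$.
Differentiating at $v$ gives $\ell\subset\Lambda_{s(v)}$.

Such lines cover a dense subset of $t(M)$. Hence $t(M)$ lies in the
union of the finitely many $\Lambda_m$ with $m\in t^{-1}(v)$, and so
in one of them. As $\dim\Lambda_m\leq p=\dim t(M)$, we get
$t(M)=\Lambda_m$. $\Box$

\medskip
The following proves Theorem 1.2 in the non-linear case.

\medskip
{\bf Proposition 3.2} {\it In the setting of Proposition 2.2, every
component of $\C_x$ is a linear subspace for general $x\in X$.}

\medskip
{\it Proof}. We may assume $p>0$. Let $M$ be a component of $\U_x$ and
$t:=t_x|_M$. We first recall why $\Lambda_u=\P T^+_u$ for every
$u\in M$ (cf.\ [A, proof of Proposition 2.7]). In the notation of
Proposition 2.1 (c), the differential of $\nu\mapsto\nu'(0)\in T_x(X)$
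sends a section of $\nu^*T(X)$ vanishing at $0$ to its derivative at
$0$. These sections lie in $A$, and $A(-1)$ is globally generated, so
their derivatives fill up exactly $T^+_u$.

Choose a component $E$ of $R$ and a non-zero $\tau\in V_E$. As $x$ is
general, $\tau$ has no zero on $f^{-1}(x)$. By Proposition 2.3 (a),
the finitely many sets
$$M_y:=\{u\in M:\ (u,y)\in\W_E\},\qquad y\in f^{-1}(x),$$
are closed and cover $M$. So $M=M_y$ for some $y$. By Proposition 2.3
(b), the point $[\tau(y)]$ lies on $\Lambda_u$ for every $u\in M$, and
Proposition 3.1 applies. $\Box$

\section{Logarithmic vector fields on the Galois cover}

In this section and the next, we assume that $\C_x$ is finite, so that
$-K_X\cdot C=2$. For a free member, the non-zero map
$d\nu:\O(2)\to\nu^*T(X)$ then forces $A\cong\O(2)$. Thus $\nu$ is an
immersion and $T^+_u$ is its tangent line at $u$.

By Proposition 2.1 (b), there is a dense open subset $\K_o\subset\K$
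of free members that avoid ${\rm Sing}\,B$ and are transversal to $B$.
A lifted curve $\Gamma$ over a point of $\K_o$ will be called {\it
good}. Near a point over $R$, it is given in adapted coordinates by
$w^r=s$, where $s$ is a local coordinate on $\P_1$. Hence $\Gamma$ is
a compact Riemann surface immersed in $Y_o$, the map $\Gamma\to\P_1$
is ramified exactly at the points over $R$, and $w$ is a local
coordinate on $\Gamma$ at these points.

Through $df$, we regard the elements of $V$ as rational vector fields
on $Y$, regular outside $R$. Then $g^*$ is the usual pull-back of
vector fields. Such a field may have a pole along $E$ even if it
belongs to $V_E$. We call it {\it logarithmic along} a component $F$
of $R$ if it has no pole along $F$ and is tangent to $F$. This is a
linear condition, and it can be checked in a single adapted chart on
$F$.

\medskip
{\bf Proposition 4.1} {\it Let $E$ be a component of $R$. The good
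lifted curves meeting $E$ cover a dense Zariski open subset
$Y_E\subset Y\setminus R$, and every element of $V_E$ is tangent to
them. In particular, $V_E$ spans a one-dimensional $\CC(Y)$-subspace
$L_E$ of the space of rational vector fields on $Y$.}

\medskip
{\it Proof}. By Proposition 2.3 (a), the image in $Y$ of the part of
$\W_E$ over $\K_o$ is constructible and dominates $X$. So it contains
a dense open set. The tangency is Proposition 2.3 (b). $\Box$

\medskip
{\bf Proposition 4.2} {\it Let $E$ and $F$ be components of $R$ with
$L_E\neq L_F$. Then every $\tau\in V_E$ is logarithmic along $F$.}

\medskip
{\it Proof}. Let $\tau\neq 0$. In an adapted chart on $F$, write
$\tau=w^k\xi$, where $k\in{\bf Z}$ and $\xi$ is a holomorphic vector
field that does not vanish identically on $F$.

Suppose that $\xi$ is transversal to $F$ at some point. A neighborhood
$\Omega$ of that point is then a union of integral discs of $\xi$,
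each of which meets $F$. Through any $y\in\Omega\cap Y_E$ there passes
a good lifted curve meeting $E$. It is tangent to $\xi$ and compact,
so its image contains the whole disc through $y$. Hence it meets $F$
as well. By Proposition 4.1, both $V_E$ and $V_F$ are tangent to it at
$y$. As $y$ ranges over a non-empty open set, we get $L_E=L_F$,
contrary to the assumption.

So $\xi(w)$ vanishes on $F$, and some $\xi(z_i)$ does not vanish
identically on $F$. The function $\tau(z_i)=w^k\xi(z_i)$ is
holomorphic, because $\tau$ is a section of $f^*T(X)$ and $z_i$ is
pulled back from $X$. Hence $k\geq 0$, and $\tau$ is logarithmic along
$F$. $\Box$

\medskip
{\bf Proposition 4.3} {\it If $\tau\in V$ is logarithmic along all
components of $R$, then $g_F^*\tau=\tau$ for every component $F$ of
$R$.}

\medskip
{\it Proof}. The field $\eta:=g_F^*\tau-\tau$ is holomorphic on $Y_o$
and tangent to $R$, and it belongs to $V_F$ by (\ref{basic}). Let
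$\Gamma$ be a good lifted curve meeting $F$. By Proposition 4.1,
$\eta$ restricts to a holomorphic vector field on $\Gamma$. Near a
point over $R$ the restriction is $\eta(w)\,d/dw$, so it vanishes at
that point.

At a point over $F$ it vanishes to order at least 2. Indeed, write
$\tau(w)=w\,b(z,w)$ with $b$ holomorphic, and $g_F(z,w)=(z,\zeta w)$.
Then
$$\eta(w)=w\,\big(b(z,\zeta w)-b(z,w)\big),$$
which is divisible by $w^2$.

The cover $\Gamma\to\P_1$ is ramified at the points over $F$. Since
$\CC$ is simply connected, it has at least two branch points. So
$\Gamma$ has at least two points over $R$, one of them over $F$, and
$\eta|_\Gamma$ has at least three zeros counted with multiplicity. As
$\deg T(\Gamma)\leq 2$, we get $\eta|_\Gamma=0$. These curves cover
$Y_F$, so $\eta=0$. $\Box$

\section{Completion of the proof in the finite case}

{\bf Proposition 5.1} {\it For every component $E$ of $R$, the line
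$L_E$ is $G$-invariant.}

\medskip
{\it Proof}. Let $\tau\in V_E$ be non-zero. Since the $g_F$ generate
$G$, it suffices to show that $\tau$ and $g_F^*\tau$ are proportional
over $\CC(Y)$ for every component $F$ of $R$. If they are not, then no
two of the three fields
$$\tau\in V_E,\qquad g_F^*\tau\in V_{g_F^{-1}(E)},\qquad
g_F^*\tau-\tau\in V_F$$
are proportional. Let $D$ be any component of $R$. At most one of the
three fields lies in $L_D$, so two of them are logarithmic along $D$
by Proposition 4.2. The third is a sum or difference of these two, so
it is logarithmic along $D$ too. Thus $\tau$ is logarithmic along all
components of $R$. Proposition 4.3 now gives $g_F^*\tau=\tau$, a
contradiction. $\Box$

\medskip
It remains to compare degrees on $X$; a similar comparison is made in
[HL].

\medskip
{\it Proof of Theorem 1.2 in the finite case}. Choose a component $E$
of $R$ and a non-zero $\tau\in V_E$. By Proposition 5.1, the rational
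map $y\mapsto[\tau(y)]\in\P T(X)$ is $G$-invariant, so it descends to
a rational section of $\P T(X)\to X$. Let ${\cal L}\subset T(X)$ be
the corresponding saturated subsheaf of rank 1. It is a line bundle,
and it is a subbundle outside a closed set of codimension $\geq 2$.

Let $x$ be general and $u\in\U_x$. By Proposition 2.3, there is a
point $y\in f^{-1}(x)$ with $\tau(y)\in T^+_u$, so the tangent line
$T^+_u$ is the fiber of ${\cal L}$ at $x$. A general member $C$ of
$\K$ is therefore tangent to ${\cal L}$. By Proposition 2.1 (b), it
lies in the locus where ${\cal L}$ is a subbundle. Hence
$\nu^*{\cal L}\cong T(\P_1)$ and
$${\cal L}\cdot C=2=-K_X\cdot C.$$
Since ${\rm Pic}(X)\cong{\bf Z}$, we get ${\cal L}\cong K_X^{-1}$. The
inclusion of ${\cal L}$ in $T(X)$ is then a non-zero section of
$T(X)\otimes K_X\cong\Omega_X^{n-1}$. By Hodge symmetry
$H^{n-1}(X,\O_X)\neq 0$, which contradicts Proposition 2.1 (a) because
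$n\geq 2$. $\Box$

\bigskip
\bigskip
{\bf References}
\medskip

[A] Araujo, C.: Rational curves of minimal degree and
characterizations of projective spaces. Math. Ann. {\bf 335} (2006)
937--951; numbering as in arXiv:math/0410584

[CMS] Cho, K., Miyaoka, Y. and Shepherd-Barron, N. I.:
Characterizations of projective space and applications to complex
symplectic manifolds. Adv. Stud. Pure Math. {\bf 35} (2002) 1--88

[D] Debarre, O.: Higher-dimensional algebraic geometry. Universitext,
Springer Verlag (2001)

[H1] Hwang, J.-M.: Deformation of holomorphic maps onto Fano manifolds
of second and fourth Betti numbers 1. Ann. Inst. Fourier {\bf 57}
(2007) 815--823

[H2] Hwang, J.-M.: Base manifolds for fibrations of projective
irreducible symplectic manifolds. Invent. Math. {\bf 174} (2008)
625--644

[H3] Hwang, J.-M.: Unobstructedness of deformations of holomorphic
maps onto Fano manifolds of Picard number 1. J. reine angew. Math.
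{\bf 637} (2009) 193--205; arXiv:0908.2009

[HL] H\"oring, A. and Liu, J.: Fano manifolds with big tangent bundle:
a characterisation of $V_5$. arXiv:2110.07237

[HM1] Hwang, J.-M. and Mok, N.: Finite morphisms onto Fano manifolds
of Picard number 1 which have rational curves with trivial normal
bundles. J. Alg. Geom. {\bf 12} (2003) 627--651

[HM2] Hwang, J.-M. and Mok, N.: Birationality of the tangent map for
minimal rational curves. Asian J. Math. {\bf 8} (2004) 51--64

[K] Koll\'ar, J.: Rational curves on algebraic varieties. Ergebnisse
der Mathematik (3) {\bf 32}, Springer Verlag (1996)

[Ke] Kebekus, S.: Families of singular rational curves. J. Alg. Geom.
{\bf 11} (2002) 245--256

\end{document}
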